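\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of nonemptiness]{A short proof of a nonemptiness theorem for Brill-Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$ carrying a line bundle of degree $d'$ with $s\le g$ independent sections. Brambila-Paz, Mercat, Newstead and Ongay showed that $X$ has a stable bundle of rank $n$ and degree $nd'+d''$ with $sk$ independent sections whenever $0<d''<2n$, $n\le d''+(n-k)g$ and $(d'',k)\ne(n,n)$. We give a short proof which assumes nothing from higher rank Brill-Noether theory. In particular, the existence theorems for slopes less than $2$, on which the original argument rests, are proved along the way. The main tools are Clifford's theorem for line bundles and one tangent space computation.
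\end{abstract}

\maketitle

\section{Introduction}

The first question of higher rank Brill-Noether theory is how many sections a stable bundle can have. Fix a smooth irreducible projective curve $X$ of genus $g\ge2$ over $\CC$, and write $\mathcal M(n,d)$ for its moduli space of stable bundles of rank $n$ and degree $d$. For $k\ge1$, one asks whether the {\it Brill-Noether locus}
$$\cW^{k-1}_{n,d}=\{E\in\mathcal M(n,d)\mid h^0(E)\ge k\}$$
has a point.

Our subject is the following answer, due to Brambila-Paz, Mercat, Newstead and Ongay \cite[Theorem 3.9]{BMNO}, which we reprove as Theorem \ref{main}:

\smallskip
{\it let $1\le s\le g$ and let $L$ be a line bundle of degree $d'$ with $h^0(L)\ge s$. Then, for $d=nd'+d''$ with $0<d''<2n$,}
\begin{equation}
\cW^{sk-1}_{n,d}\ne\emptyset\quad\text{\it if}\quad n\le d''+(n-k)g\ \text{\it and}\ (d'',k)\ne(n,n).\tag{I}
\end{equation}

This is immediate from two statements (Corollary \ref{mult} and Proposition \ref{exist}). The first is that, {\it for every semistable bundle $E$ of slope less than $2$, and $L$, $s$ as above,}
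\begin{equation}
h^0(E\otimes L)\ge s\,h^0(E).\tag{II}
\end{equation}
The second is the case $L=\cO$ of (I), first obtained in \cite{BGN} and \cite{M}: {\it for $0<d<2n$,}
\begin{equation}
\cW^{k-1}_{n,d}\ne\emptyset\quad\text{\it if}\quad n\le d+(n-k)g\ \text{\it and}\ (d,k)\ne(n,n).\tag{III}
\end{equation}

The proof in \cite{BMNO} quotes (III) together with the constructions behind it, and checks the required inequality on three kinds of bundles in turn. We obtain (II) in a few lines, without knowing how $E$ was built. A reader who is willing to quote (III) needs nothing more.

Most of the difficulty of (I), however, lies in (III), so we prove that too. We start from a bundle with $k$ sections which need not be semistable, and deform it together with these sections. One inequality, valid for all slopes between $0$ and $2$, shows that a destabilizing subbundle cannot follow all the first order deformations. This replaces the parameter counts of \cite{BGN}, the stability proofs of \cite{M}, and Butler's theorem on kernel bundles.

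Section 2 reviews earlier work and lists the standard facts that we use. Statements (II) and (III) are proved in sections 3 and 4, and are combined in section 5.

\section{A survey of earlier work}

For $0<d\le n$, statement (III) is Theorem B of Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}. They consider extensions of a stable bundle by $\cO^k$, count the parameters of all diagrams which could destabilize such an extension, and treat $d=n$ separately. Daskalopoulos and Wentworth \cite{DW} gave an analytic approach to the same range.

For $n<d<2n$, statement (III) is due to Mercat \cite{M}, who distinguishes three cases. If $d<n+g$, the sections span a trivial subsheaf. If $g$ divides $d-n$, the bundles are duals of kernel bundles, which are stable by Butler's theorem \cite{Bu}. In the remaining case they are suitable quotients of such duals. The proof of (I) in \cite{BMNO} follows this division, and so does its extension by Brambila-Paz and Newstead to tensor products with bundles of higher rank \cite[Theorem 4.3]{BN}.

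Several of our ingredients come from earlier papers. The idea of bounding the degree of a generated subsheaf through the sections of its determinant goes back at least to Paranjape and Ramanan \cite{PR}. For the canonical bundle $L=K$, and hence for any special $L$, Corollary \ref{mult} also follows from their theorem that the kernel bundle of $K$ is semistable; see \cite[Lemma 3.7 and Remark 3.9]{BGMMN}. The exact sequences of Lemma \ref{start} are of the kinds used in \cite{BGN,M,BGMMN}. The use of generic generation in Lemma \ref{stable} is as in \cite[Lemma 4.1]{BGMMN}, and the number estimated in Lemma \ref{stable} is essentially the one called $C_{12}$ in that paper, where it serves to prove irreducibility. Finally, the view of maps $E/S\to S\otimes K$ as conormal vectors, which underlies Lemma \ref{general}, is familiar from Laumon's work \cite{La}. What we add is the way these ideas are assembled into a direct proof.

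\medskip
We write $\mu(E)$ for the slope of $E$. A bundle is called {\it positive} if all its non-zero quotient bundles, itself included, have positive degree. If $E$ is positive then $h^0(E^*)=0$, so Riemann-Roch gives
\begin{equation}\label{RR}
h^0(E\otimes K)=\rk E\,(\mu(E)+g-1).
\end{equation}
Besides Riemann-Roch, Serre duality and Clifford's theorem for line bundles, we use the following textbook facts (see \cite{LP,HL} for the first four and \cite[III.10.6]{H} for the last).

\begin{enumerate}
\item[(F1)] Semistable bundles exist in every rank and degree. If $F$ is semistable and $\mu(F)>2g-1$, then $h^1(F)=0$, and $F$ is generated by a general subspace of $H^0(F)$ of any dimension $k$ with $\rk F<k\le h^0(F)$.

\item[(F2)] Semistability and positivity are open conditions in families.

\item[(F3)] Every bundle belongs to a family $(E_t)_{t\in T}$ over a smooth variety whose Kodaira-Spencer maps $\kappa$ are surjective. Locally on $T$ there is a matrix $A(t):\CC^p\to\CC^q$ of regular functions with kernel $H^0(E_t)$ and cokernel $H^1(E_t)$, compatibly with base change. For a tangent vector $\tau$ at $t$, the map $H^0(E_t)\to H^1(E_t)$ induced by $dA(\tau)$ is cup product with $\kappa(\tau)\in H^1(\End E_t)$.

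\item[(F4)] If a subbundle $S\subset E$ extends to the first order deformation given by $\xi\in H^1(\End E)$, then $\xi$ maps to zero in $H^1(S^*\otimes E/S)$.

\item[(F5)] Let $R\to Z$ be a morphism from a scheme of finite type over $\CC$ to a smooth irreducible variety. The points of $R$ at which the tangent map is not surjective are mapped into a proper closed subset of $Z$.
\end{enumerate}

\section{Multiplication of sections}

We begin with (II). It holds because a bundle of small slope admits no relation among a small number of sections.

\begin{lemma}\label{indep}
Let $E$ be semistable and let $V\subset H^0(E)$ be a subspace. Suppose either that $\mu(E)\le1$, or that $\mu(E)<2$ and $\dim V\le g+1$. Then the map of sheaves $V\otimes\cO\to E$ is injective.
\end{lemma}

\begin{proof}
Otherwise, replace $V$ by a minimal subspace for which injectivity fails, and write $\dim V=r+1$; clearly $r\ge1$. By minimality, the image $G\subset E$ has rank $r$. So there is an exact sequence
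$$0\to N^*\to V\otimes\cO\to G\to0,$$
where $N$ is a line bundle and $\deg N=\deg G$. Again by minimality, $N^*$ is not contained in $V'\otimes\cO$ for any hyperplane $V'\subset V$. This says that $V^*\to H^0(N)$ is injective, so $h^0(N)\ge r+1$. If $N$ is special, Clifford's theorem gives $\deg N\ge2r$. If not, Riemann-Roch gives $\deg N\ge r+g$. Hence
$$\mu(E)\ge\mu(G)\ge\min\{2,\,1+g/r\},$$
which contradicts either hypothesis.
\end{proof}

\begin{cor}[Statement (II)]\label{mult}
Let $E$ be semistable with $\mu(E)<2$, let $L$ be a line bundle, and let $U\subset H^0(L)$ have dimension at most $g+1$. Then $H^0(E)\otimes U\to H^0(E\otimes L)$ is injective.
\end{cor}

\begin{proof}
Each element of $H^0(E)\otimes U$ lies in $V\otimes U$ for some $V\subset H^0(E)$ with $\dim V\le\dim U$. By Lemma \ref{indep}, $V\otimes L\to E\otimes L$ is injective. Now take global sections.
\end{proof}

\begin{rem}
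The bound on the slope cannot be relaxed. If $X$ is hyperelliptic and $E=L$ is the hyperelliptic line bundle, then $\mu(E)=2$ and $h^0(E\otimes L)=3<4$.
\end{rem}

\section{Stable bundles of slope less than $2$}

We turn to (III). Put $V=\CC^k$. A {\it pair} $(E,v)$ consists of a bundle $E$ and a map $v:V\otimes\cO\to E$. Its {\it Petri map} is
$$P:\Hom(E,V\otimes K)\to\Hom(E,E\otimes K),\qquad \psi\mapsto(v\otimes1)\circ\psi.$$
Under Serre duality, the transpose of $P$ is the cup product map $H^1(\End E)\to\Hom(V,H^1(E))$. For a subbundle $S\subset E$, we regard $\Hom(E/S,S\otimes K)$ as a subspace of $\Hom(E,E\otimes K)$. The transpose of this inclusion is the map in (F4).

\begin{lemma}\label{general}
A pair with injective Petri map belongs to a family of pairs over an irreducible variety $Z$ with the following property. Every non-empty open subset of $Z$ contains a pair $(E,v)$ such that
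\begin{equation}\label{star}
\Hom(E/S,S\otimes K)\subset\im P\quad\text{for every subbundle } S\subset E.
\end{equation}
\end{lemma}

\begin{proof}
Apply (F3) to the bundle of the given pair. The pairs $(E_t,v)$ are parametrized by the subscheme of $T\times\Hom(V,\CC^p)$ defined by $A(t)v=0$. The derivative of these equations at $(t,v)$ is
$$(\tau,w)\mapsto dA(\tau)v+A(t)w.$$
Modulo the image of $A(t)$, this is the transpose of $P$ applied to $\kappa(\tau)$. So the derivative is surjective at the given pair, which therefore has a smooth irreducible open neighbourhood $Z$. The same formula shows that, at any point $(E,v)$ of $Z$, every $\xi\in H^1(\End E)$ which annihilates $\im P$ comes from a tangent vector to $Z$.

Apply (F5) to the relative Quot schemes of the family over $Z$, one for each rank and degree. We find that, for $(E,v)$ outside a countable union of proper closed subsets of $Z$, every subbundle $S\subset E$ extends along every tangent vector to $Z$. By (F4), each $\xi$ which annihilates $\im P$ then annihilates $\Hom(E/S,S\otimes K)$, and this is \eqref{star}. Since the ground field is $\CC$, the countable union contains no non-empty open set.
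\end{proof}

Now let $n,d,k$ satisfy the hypotheses of (III). If $d\le n$, these force $k<n$. If $d>n$, they hold for $k=n$, so we may increase $k$ until $k\ge n$. We can thus assume that
$$\text{either}\quad d\le n\ \text{ and }\ k<n,\qquad\text{or}\quad d>n\ \text{ and }\ k\ge n.$$
The hypotheses also give
\begin{equation}\label{num}
k\le d+(n-k)(g-1)\qquad\text{and}\qquad 2g(k-n)\le 2(d-n)<d.
\end{equation}

Call a pair $(E,v)$ {\it admissible} if $E$ is positive, of rank $n$ and degree $d$, and $v$ is
\begin{itemize}
\item injective on every fibre, if $k<n$;
\item generically an isomorphism, if $k=n$;
\item surjective with semistable kernel, if $k>n$.
\end{itemize}
This is an open condition by (F2). For an admissible pair, $M=\ker v$ is zero or semistable of slope $-d/(k-n)<-2g$. Hence $h^0(M)=0$, so that $h^0(E)\ge k$. Moreover all non-zero subsheaves of $M\otimes K$ have negative degree, so
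\begin{equation}\label{van}
\Hom(B,M\otimes K)=0\quad\text{if $B$ is positive or $B=\cO$.}
\end{equation}
Taking $B=E$, we see that the Petri map is injective.

\begin{lemma}\label{start}
Admissible pairs exist.
\end{lemma}

\begin{proof}
If $k=n$, take $E=\bigoplus_{i=1}^n\cO(D_i)$ with its obvious sections, where the $D_i$ are non-zero effective divisors of total degree $d$. Otherwise let $F$ be semistable of rank $|n-k|$ and degree $d$.

If $k<n$, then $h^1(F^*)=d+(n-k)(g-1)\ge k$ by \eqref{num}. Choose an extension
$$0\to V\otimes\cO\xrightarrow{\ v\ } E\to F\to0$$
whose class is an injective map $V^*\to H^1(F^*)$.

If $k>n$, then \eqref{num} and (F1) give $\mu(F)>2g$ and $h^0(F)=d+(n-k)(g-1)\ge k$. Choose an injective map $V^*\to H^0(F)$ whose image generates $F$, and dualize to get
$$0\to F^*\to V\otimes\cO\xrightarrow{\ v\ } E\to0.$$

In both cases $H^0(E^*)$ is the kernel of the chosen map on $V^*$, so it is zero. If $E$ were not positive, it would have a stable quotient $Q$ of degree $\le0$. Since $h^0(E^*)=0$, we have $Q\not\cong\cO$, and so $h^0(Q)=0$. Thus $Q$ is a quotient of the cokernel of $v$. This is impossible, as the cokernel is zero or semistable of positive degree.
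\end{proof}

\begin{lemma}\label{stable}
If an admissible pair $(E,v)$ satisfies \eqref{star}, then $E$ is stable.
\end{lemma}

\begin{proof}
Suppose not. Among the quotient bundles $Q=E/S$ with $0<\rk Q<n$, choose one of least slope. Then $0<\mu(Q)\le\mu(E)<2$, and $Q$ is semistable. For any subbundle $S'\subsetneq S$ we have $\mu(E/S')\ge\mu(Q)$, and hence $\mu(S/S')\ge\mu(Q)$. So $S$ is positive. Let $n_S,n_Q$ be the ranks of $S,Q$, and write
$$\mu(S)=1+a,\qquad\mu(Q)=1+b,\qquad\text{so that } a\ge b>-1.$$
Let $V_S$ be the kernel of $V\to H^0(Q)$; thus $v$ maps $V_S\otimes\cO$ into $S$.

By \eqref{star}, each element of $\Hom(Q,S\otimes K)$ equals $P(\psi)$ for some $\psi:E\to V\otimes K$. We claim that $\psi\in\Hom(Q,V_S\otimes K)$.

First, $P(\psi)$ vanishes on $S$, so $\psi$ maps $S$ into $M\otimes K$. By \eqref{van}, $\psi$ vanishes on $S$, and so factors through $Q$. Next, $P(\psi)$ takes values in $S\otimes K$. So the induced map $\bar\psi:Q\to H^0(Q)\otimes K$ takes values in $M_Q\otimes K$, where $M_Q$ is the kernel of $H^0(Q)\otimes\cO\to Q$. If $d\le n$, then $M_Q=0$ by Lemma \ref{indep}. If $d>n$, then $v$ is generically surjective, so $Q$ is generically generated by its sections. These are all killed by $\bar\psi$, since $H^0(M_Q\otimes K)=0$ by Corollary \ref{mult} with $U=H^0(K)$. In either case $\bar\psi=0$, which proves the claim.

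Hence $\dim\Hom(Q,S\otimes K)\le\dim\Hom(Q,V_S\otimes K)$. By Riemann-Roch and Serre duality, this implies
\begin{equation}\label{key}
n_Sn_Q(g-1+a-b)\le\dim V_S\cdot h^1(Q).
\end{equation}
On the other hand, the maps
$$V_S\otimes H^0(K)\to H^0(S\otimes K),\qquad H^0(Q)\otimes H^0(K)\to H^0(Q\otimes K)$$
are injective, by \eqref{van} and Corollary \ref{mult} respectively. So \eqref{RR} gives
$$\dim V_S\le n_S(1+a/g),\qquad h^0(Q)\le n_Q(1+b/g).$$
By Riemann-Roch, the second bound reads
$$h^1(Q)\le n_Q(g-1)(1-b/g).$$
Substituting in \eqref{key}, we get $g-1+a-b\le(g-1)(1+a/g)(1-b/g)$, that is,
$$(a-b)\bigl(g+(g-1)b\bigr)+(g-1)b^2\le0.$$
Since $a\ge b>-1$ and $g\ge2$, this forces $a=b=0$.

Now $h^1(Q)\le n_Q(g-1)$, so \eqref{key} gives $\dim V_S\ge n_S$. But $a=b=0$ also gives $d=n$, so $k<n$ and $v$ is injective on every fibre. Hence $V_S\otimes\cO\to S$ is an isomorphism, which contradicts $\mu(S)=1$.
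\end{proof}

\begin{propn}[Statement (III)]\label{exist}
If $0<d<2n$, $n\le d+(n-k)g$ and $(d,k)\ne(n,n)$, then $\cW^{k-1}_{n,d}\ne\emptyset$.
\end{propn}

\begin{proof}
By Lemma \ref{start} there is an admissible pair, and its Petri map is injective. Since admissibility is open, Lemma \ref{general} provides an admissible pair $(E,v)$ satisfying \eqref{star}. Then $h^0(E)\ge k$, and $E$ is stable by Lemma \ref{stable}.
\end{proof}

\section{Nonemptiness of Brill-Noether loci}

We can now prove (I). The argument allows $s=g+1$ as well.

\begin{thm}\label{main}
Let $d=nd'+d''$, where $d'\ge0$ and $0<d''<2n$, and let $1\le s\le g+1$. Assume that $n\le d''+(n-k)g$, that $(d'',k)\ne(n,n)$, and that some line bundle $L$ of degree $d'$ has $h^0(L)\ge s$. Then $\cW^{sk-1}_{n,d}\ne\emptyset$.
\end{thm}

\begin{proof}
By Proposition \ref{exist}, there is a stable bundle $E$ of rank $n$ and degree $d''$ with $h^0(E)\ge k$. The bundle $E\otimes L$ is stable of degree $d$, and $h^0(E\otimes L)\ge sk$ by Corollary \ref{mult}.
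\end{proof}

The numerical forms of the theorem given in \cite{BMNO} follow as they do there.

\begin{cor}
In Theorem \ref{main}, the assumption on $L$ may be replaced by $d'\ge(s-1)(s+g)/s$ or, if $X$ is hyperelliptic, by $d'\ge2s-2$. In particular, it may be dropped when $s=1$.
\end{cor}

\begin{proof}
The first inequality says that $g-s(s-d'+g-1)\ge0$. Under this condition, the classical existence theorem \cite[Chapter V]{ACGH} provides a line bundle of degree $d'$ with $s$ independent sections on any curve. If $H$ is a hyperelliptic line bundle, take $L=H^{s-1}(D)$, with $D$ effective of degree $d'-2s+2$.
\end{proof}

\begin{thebibliography}{BGMMN}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\it Geometry of algebraic curves}, Vol.~I, Springer, 1985.

\bibitem[BGMMN]{BGMMN} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mercat, V. Mu\~noz and P. E. Newstead, {\it Moduli spaces of coherent systems of small slope on algebraic curves}, Comm. Algebra {\bf 37} (2009), 2649--2678; arXiv:0707.0983.

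\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, {\it Geography of Brill-Noether loci for small slopes}, J. Algebraic Geom. {\bf 6} (1997), 645--669.

\bibitem[BMNO]{BMNO} L. Brambila-Paz, V. Mercat, P. E. Newstead and F. Ongay, {\it Nonemptiness of Brill-Noether loci}, Internat. J. Math. {\bf 11} (2000), 737--760; numbering as in arXiv:math/9904147.

\bibitem[BN]{BN} L. Brambila-Paz and P. E. Newstead, {\it New examples of twisted Brill-Noether loci I}, arXiv:2212.05573.

\bibitem[Bu]{Bu} D. C. Butler, {\it Normal generation of vector bundles over a curve}, J. Differential Geom. {\bf 39} (1994), 1--34.

\bibitem[DW]{DW} G. D. Daskalopoulos and R. A. Wentworth, {\it On the Brill-Noether problem for vector bundles}, Forum Math. {\bf 11} (1999), 63--77.

\bibitem[H]{H} R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

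\bibitem[La]{La} G. Laumon, {\it Un analogue global du c\^one nilpotent}, Duke Math. J. {\bf 57} (1988), 647--671.

\bibitem[LP]{LP} J. Le Potier, {\it Lectures on vector bundles}, Cambridge University Press, 1997.

\bibitem[M]{M} V. Mercat, {\it Le probl\`eme de Brill-Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. {\bf 506} (1999), 1--41.

\bibitem[PR]{PR} K. Paranjape and S. Ramanan, {\it On the canonical ring of a curve}, in: Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya, 1988, 503--516.

\end{thebibliography}

\end{document}
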